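\documentclass[11pt,leqno]{amsart}
\usepackage{mathtools,amssymb}
\newtheorem{theoremAlpha}{Theorem}
\renewcommand{\thetheoremAlpha}{\Alph{theoremAlpha}}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{example}[subsection]{Example}
\newcommand{\Kbar}{\overline K}
\newcommand{\GG}{\mathbb G}
\newcommand{\sdim}{\mathrm{{}_Sdim}}
\newcommand{\R}{\mathrm R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Conjecture I for unirational groups in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lourdeaux and Zidani proved Serre's Conjecture I for unirational groups over fields whose dimension and degree of imperfection are at most $1$. We prove a vanishing theorem over fields of dimension at most $n$, with no restriction on the degree of imperfection, whose case $n=1$ contains theirs. Its unipotent case characterizes the fields of $p$-dimension at most $n$. The main tool is a residue map from logarithmic forms to unipotent groups. For $n=2$ we also show, in every characteristic, that Serre's Conjecture II for semisimple groups implies its analogue for all unirational groups.
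\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a field of characteristic exponent $p$. Serre's Conjecture I, a theorem of Steinberg \cite{St}, says that $H^1(K,G)=1$ if $K$ is perfect of dimension at most $1$ and $G$ is smooth, connected and linear. Borel and Springer \cite[\S8.6]{BS} allowed $K$ to be imperfect when $G$ is reductive. Lourdeaux and Zidani \cite[Thm.~A]{LZ} obtained the same vanishing for all unirational groups provided that $[K:K^p]\le p$, and left open whether this proviso is needed.

We remove the bound on $[K:K^p]$ and allow the dimension to be arbitrary. Write $\sdim(K)\le n$ if $\mathrm{cd}_l(K)\le n$ for all primes $l\ne p$ and Kato's group $H_p^{n+1}(L)$ vanishes for all finite extensions $L/K$. For $n=1$ this is the condition on Brauer groups used in \cite{LZ}. Let $\gamma_1(G)=G$ and $\gamma_{n+1}(G)=[G,\gamma_n(G)]$. Denote by $G^{[n]}$ the smallest normal subgroup of $G$ containing $\gamma_n(C)$, where $C$ is a Cartan subgroup.

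\begin{theoremAlpha}[\S\ref{proofA}]\label{A}
Let $n\ge1$, let $K$ be a field with $\sdim(K)\le n$, and let $G$ be a unirational algebraic $K$-group. Then $H^1(K,G^{[n]})=1$, and $H^1(K,G)\to H^1(K,G/G^{[n]})$ is bijective.
\end{theoremAlpha}

Cartan subgroups generate $G$, so $G^{[1]}=G$ and the case $n=1$ answers the question of \cite{LZ}. For $n\ge2$ the group $G^{[n]}$ is unipotent, and it equals $\gamma_n(G)$ if $G$ is nilpotent. Rosengarten \cite[Thm.~1.5]{Ros} proved that $\gamma_n(U)=1$ for wound unirational unipotent $U$ when $[K:K^p]<p^n$. Over more imperfect fields, the cohomology of these groups measures the $p$-dimension exactly. Call a group \emph{$n$-unirational} if it is generated over $K_s$ by maps from products of $n$ pointed rational curves that are trivial as soon as one coordinate is the base point (\S\ref{nfold}).

\begin{theoremAlpha}[Thms.~\ref{vanishing} and \ref{converse}]\label{B}
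For $p>1$ and $n\ge1$, the following are equivalent:
\begin{enumerate}
\item[(i)] $H_p^{n+1}(L)=0$ for every finite extension $L/K$;
\item[(ii)] $H^1(K,U)=1$ for every $n$-unirational unipotent $K$-group $U$;
\item[(iii)] $H^1(K,\gamma_n(U))=1$ for every unirational unipotent $K$-group $U$.
\end{enumerate}
\end{theoremAlpha}

\begin{example}
Let $K=k(t_1,\dots,t_n)$, with $k$ algebraically closed of characteristic $p>0$ and $n\ge2$. Then $\sdim(K)\le n$ and $H_p^n(K)\ne0$. So $H^1(K,\gamma_n(U))=1$ for every unirational unipotent $U$, while $H^1(K,\gamma_{n-1}(U))\ne1$ for some such $U$.
\end{example}

For $n\ge2$, Theorem \ref{A} leaves the reductive quotient $\overline G=G_{\Kbar}/R_u(G_{\Kbar})$ untouched. This is unavoidable for $n\ge3$, because of groups such as $\mathrm{SL}_1(D)$. For $n=2$ one can do better.

\begin{theoremAlpha}[\S\ref{proofC}]\label{C}
Let $\sdim(K)\le2$, and let $G$ be a unirational $K$-group such that $\cD(\overline G)$ is simply connected. For each of the types $D_4$, $E_6$, $E_7$, $E_8$ that occurs in $\overline G$, assume that simply connected groups of that type have trivial $H^1$ over all finite extensions of $K$. Then $H^1(K,\cD(G))=1$, and $H^1(K,G)\to H^1(K,G^{\mathrm{ab}})$ is injective.
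\end{theoremAlpha}

The assumption on the four types is Serre's Conjecture II for those types, which we do not prove. It cannot be avoided, since it is the conclusion of the theorem for Weil restrictions of such groups. The closest earlier result is due to Nguyen \cite{Ng}, who reduced Conjecture II for \emph{pseudo-semisimple} groups to the semisimple case when $[K:K^p]\le p$. Theorem \ref{C} allows any unipotent radical and any degree of imperfection.

The paper is organized as follows.
\begin{itemize}
\item Sections \ref{sec:nuni}--\ref{sec:converse} prove Theorem \ref{B}. The maps that define $n$-unirationality are those of Rosengarten's rigidity theorem \cite[Thm.~1.3]{Ros}, though we do not use that theorem. Our residue map is an elementary instance of the higher local symbols of \cite{RS}, which generalize those of Rosenlicht and Serre. Lemma \ref{dense} adapts the proof of \cite[Prop.~3.1]{LZ}.
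\item Section \ref{sec:one} treats dimension $1$, by a reduction to a Levi subgroup.
\item Sections \ref{sec:elem} and \ref{sec:mixed} treat perfect groups in dimension $2$. We work with the subgroup generated by root groups, in the manner of Steinberg's presentation and of Tits's mixed groups, and so avoid the classification of pseudo-reductive groups.
\item Section \ref{sec:main} deduces Theorems \ref{A} and \ref{C}.
\end{itemize}

\section{Notation, overview of used notions}

\subsection{Conventions}
Fix closures $K\subset K_s\subset\Kbar$ and put $\Gamma=\mathrm{Gal}(K_s/K)$. We identify $\Gamma$ with the Galois group of any purely inseparable extension of $K$. For a discrete $\Gamma$-group $A$ we write $H^1(A)=H^1(\Gamma,A)$. Algebraic groups are smooth and linear unless stated otherwise, $\cD(G)$ is the derived group, and $\R_{L/K}$ denotes Weil restriction.

Over a perfect field, connected unipotent groups are split and condition (i) of Theorem \ref{B} holds. Our theorems then follow from Steinberg's theorem and \S\ref{known}. \emph{We therefore assume that $K$ is imperfect.}

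\subsection{Dimension of a field}\label{dimension}
Put $H_p^{n+1}(L)=H^1(L,K_n^M(L_s)/p)$. By the Bloch--Gabber--Kato theorem \cite[Thm.~2.1]{BK}, the map $\dlog$ identifies $K_n^M(L_s)/p$ with the kernel $\nu_n(L_s)$ of
\[
\wp\colon\Omega^n_{L_s}\to\Omega^n_{L_s}/d\Omega^{n-1}_{L_s},\qquad
c\dlog y_1\wedge\dots\wedge\dlog y_n\mapsto(c^p-c)\dlog y_1\wedge\dots\wedge\dlog y_n .
\]
So this is the group defined in \cite{Kat}, and $H_p^2(L)=\mathrm{Br}(L)[p]$. We write $\sdim_p(K)\le n$ for condition (i) of Theorem \ref{B}. It passes to finite extensions, and so does $\sdim(K)\le n$.

\subsection{Known cases of Conjecture II}\label{known}
If $\sdim(F)\le2$, then $H^1(F,H)=1$ for every simply connected, absolutely almost simple $F$-group $H$ of type $A_r$, $B_r$, $C_r$, nontrialitarian $D_r$, $G_2$ or $F_4$. This is due to Merkurjev--Suslin and Bayer-Fluckiger--Parimala for perfect fields, and to Gille and Berhuy--Frings--Tignol in general; see \cite{BFT,Gil}.

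\subsection{Cohomology}\label{cdp}
We have $\mathrm{cd}_p(\Gamma)\le1$ \cite[II.2.2]{Se}. We shall use the following consequences constantly.
\begin{itemize}
\item The functor $H^1$ is right exact on $p$-primary torsion modules.
\item For such modules, corestriction from an open subgroup is surjective. So the vanishing of $H^1$ may be checked after shrinking $\Gamma$.
\item Cocycles lift along any surjection of $\Gamma$-groups whose kernel is solvable and $p$-primary torsion.
\end{itemize}

\begin{lem}\label{dense}
Let $U$ be a connected commutative unipotent $K$-group, and let $\beta\colon J\to U_{K_s}$ be a surjective homomorphism, with $J$ connected and commutative. If a $\Gamma$-submodule $M\subset U(K_s)$ contains $\beta(J(K_s))$, then $H^1(U(K_s)/M)=0$.
\end{lem}

\begin{proof}
Shrinking $\Gamma$, we may assume that $\beta$ is defined over $K$. Dividing $J$ by its maximal torus does not change $\beta(J(K_s))$, so we may take $J$ unipotent. The possibly nonsmooth group $\ker\beta$ is then unipotent, so $H^2_{\mathrm{fppf}}(K,\ker\beta)=0$ by \cite[Lem.~3.3]{TV}. Hence both maps
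\[H^1(K,J)\to H^1(K,U)\to H^1(U(K_s)/M)\]
are surjective. Their composite is zero.
\end{proof}

\section{From unirational groups to $n$-unirational groups}\label{sec:nuni}

\subsection{Definition}\label{nfold}
An \emph{$n$-fold map} to $G$ is a $K_s$-morphism $f\colon X_1\times\dots\times X_n\to G_{K_s}$, where each $X_i$ is open in an affine space and has a marked $K_s$-point $o_i$, such that $f(x)=1$ whenever some $x_i$ equals $o_i$. The group $G$ is \emph{$n$-unirational} if $G_{K_s}$ is generated by the images of $n$-fold maps. Restricting to lines through the $o_i$, we see that maps with $\dim X_i=1$ suffice. Finitely many of them suffice, for dimension reasons.

This property depends only on $G_{K_s}$ and passes to quotients. Fixing one coordinate shows that $(n+1)$-unirational groups are $n$-unirational. Unirational groups are $1$-unirational. Their Cartan subgroups are unirational \cite[Prop.~7.12]{Ros}, and so are their $K$-forms \cite[Thm.~1.6]{Ros}.

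\begin{lem}\label{commutators}
Split unipotent groups are $n$-unirational for all $n$. If $G$ is $n$-unirational, so is $\cD(G)$. If $G$ is unirational, then $\gamma_n(G)$ is $n$-unirational.
\end{lem}

\begin{proof}
A split unipotent group is an affine space with origin $1$, and we can use the maps $(s_1,\dots,s_n)\mapsto s_1\cdots s_nv$. Next, let $H,H'\subset G$ be normal subgroups that are $m$- and $m'$-unirational. Then $[H,H']$ is generated by the $G(K_s)$-conjugates of the maps $(x,x')\mapsto[f(x),f'(x')]$, where $f$ is an $m$-fold map to $H$ and $f'$ is an $m'$-fold map to $H'$. So it is $(m+m')$-unirational, and the last two claims follow.
\end{proof}

\section{The unipotent case}

For a finite $K$-algebra $A$, put $A_s=A\otimes_KK_s$. Let $\Lambda(A)\subset\Omega^n_{A_s/K_s}$ be the subgroup generated by the forms $\dlog y_1\wedge\dots\wedge\dlog y_n$ with $y_i\in A_s^\times$.

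\begin{prop}\label{logforms}
If $\sdim_p(K)\le n$, then $H^1(\Lambda(A))=0$.
\end{prop}

\begin{proof}
After shrinking $\Gamma$ and decomposing $A$, we may assume that $A$ is local with purely inseparable residue field $L$. Let $\mathfrak m$ be the maximal ideal of $A_s$, and let $\Lambda'\subset\Lambda(A)$ be generated by the forms with $y_1\in1+\mathfrak m$.

For fixed $y_2,\dots,y_n$ we get a homomorphism $1+\mathfrak m\to\Lambda'$ that is equivariant for an open subgroup of $\Gamma$. So $\Lambda'$ is a quotient of a direct sum of modules induced from $1+\mathfrak m$. These are $p$-primary torsion and have trivial $H^1$, since $1+\mathfrak m$ is filtered by $K_s$-vector spaces with semilinear action. Thus $H^1(\Lambda')=0$.

Modulo $\Lambda'$, the form $\dlog y_1\wedge\dots\wedge\dlog y_n$ depends only on the residues $\bar y_i\in L_s^\times$, and it is multilinear in them. It vanishes if $\bar y_i+\bar y_j=1$ with $i\ne j$, since we may then take $y_j=1-y_i$. Hence $\Lambda(A)/\Lambda'$ is a quotient of $K_n^M(L_s)/p$, whose $H^1$ is $H_p^{n+1}(L)=0$.
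\end{proof}

\subsection{A residue pairing}
Let $g_i\in K[t_i^p]$, for $1\le i\le n$, be monic and nonconstant. Put $A=K[t_1,\dots,t_n]/(g_1,\dots,g_n)$. Since $dg_i=0$, the module $\Omega^n_{A/K}$ is free on $dt=dt_1\wedge\dots\wedge dt_n$. Let $\mathcal F$ be the space of fractions $h/(g_1\cdots g_n)$, where $h$ is a polynomial over $K$ with $\deg_{t_i}h<\deg g_i$ for all $i$.

For $\phi\in\mathcal F$ and a polynomial $a$, let $\langle\phi,a\,dt\rangle$ be the coefficient of $(t_1\cdots t_n)^{-1}$ in the expansion of $\phi a$ in descending powers of the $t_i$. It vanishes if $g_i$ divides $a$. We obtain a $K$-bilinear pairing between $\mathcal F$ and $\Omega^n_{A/K}$ that is compatible with base change.

\begin{lem}\label{residues}
Let $\phi\in\mathcal F$.
\begin{enumerate}
\item[(a)] If $x\in K_s^n$ and all $g_i(x_i)\neq0$, then $\langle\phi,\bigwedge_i\dlog(t_i-x_i)\rangle=(-1)^n\phi(x)$.
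\item[(b)] If $\phi^p\in\mathcal F$ and $\omega\in\Lambda(A)$, then $\langle\phi^p,\omega\rangle=\langle\phi,\omega\rangle^p$.
\end{enumerate}
\end{lem}

\begin{proof}
We work over $\Kbar$. The residue theorem, applied in each variable, gives
\[\langle\phi,\omega\rangle=\sum_{c\in\mathrm{Spec}\,A_{\Kbar}}\Res_c(\phi\,\omega_c).\]
Here $s_i=t_i-c_i$, the form $\omega_c$ is any lift of $\omega$ to $\Kbar[[s_1,\dots,s_n]]$, and $\Res_c$ takes the coefficient of $dt/(s_1\cdots s_n)$.

For (a), write $\phi$ as a sum of products of functions of one variable, which reduces us to $n=1$. Then apply the residue theorem to $\phi\,dt/(t-x)$, which is regular at infinity.

For (b), choose $\omega_c$ logarithmic. The Cartier operator $\mathrm C$ fixes $\omega_c$, so $\mathrm C(\phi^p\omega_c)=\phi\omega_c$. We conclude because $\Res_c(\eta)=\Res_c(\mathrm C\eta)^p$ for every $\eta$.
\end{proof}

\begin{thm}\label{vanishing}
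If $\sdim_p(K)\le n$ and $U$ is an $n$-unirational unipotent $K$-group, then $H^1(K,U)=1$.
\end{thm}

\begin{proof}
By Lemma \ref{commutators} and d\'evissage, we may assume that $U$ is commutative. The groups $p^iU/p^{i+1}U$ are quotients of $U$, so we may also assume that $pU=0$. Then $U$ is the zero scheme in some $\GG_a^d$ of a $p$-polynomial $Q$ \cite[Prop.~B.1.13]{CGP}. Choose finitely many $n$-fold maps from products of curves that generate $U$. Shrinking $\Gamma$, assume that they and their base points are defined over $K$.

Let $f=(f_1,\dots,f_d)$ be one of these maps. View $X_i$ as an open subscheme of $\mathbb P^1$ with coordinate $t_i$ and base point $\infty$. Let $g_i$ be a high $p$-power of the monic polynomial defining $\mathbb P^1\setminus X_i$. Since $f$ vanishes along $t_i=\infty$, we can arrange that $f_j^{p^m}\in\mathcal F$ whenever $p^m\le\deg Q$. For $\omega\in\Lambda(A)$ put
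\[\rho_f(\omega)=(\langle f_j,\omega\rangle)_{1\le j\le d}\in K_s^d .\]
Lemma \ref{residues}(b) gives $Q(\rho_f(\omega))=\langle Q(f),\omega\rangle=0$. So $\rho_f$ is a homomorphism of $\Gamma$-modules $\Lambda(A)\to U(K_s)$. Let $M$ be the sum of the images of the $\rho_f$. By Proposition \ref{logforms}, $H^1(M)=0$.

For a point $x\in\prod X_i(K_s)$ with finite coordinates, the formula
\[y\mapsto\rho_f\bigl(\dlog y\wedge\dlog(t_2-x_2)\wedge\dots\wedge\dlog(t_n-x_n)\bigr)\]
defines a homomorphism of algebraic groups $\R_{A_s/K_s}(\GG_m)\to\GG_a^d$. It sends $K_s$-points into $M$, so it factors through $U_{K_s}$. Its image contains $f(x)$, by Lemma \ref{residues}(a). Hence finitely many of these homomorphisms generate $U_{K_s}$, and Lemma \ref{dense} gives $H^1(U(K_s)/M)=0$. Thus $H^1(K,U)=0$.
\end{proof}

\section{Optimality of the hypothesis on the field}\label{sec:converse}

Theorem \ref{vanishing} and Lemma \ref{commutators} give (i)$\Rightarrow$(ii)$\Rightarrow$(iii) in Theorem \ref{B}. Here is the remaining implication.

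\begin{thm}\label{converse}
If $H^1(K,\gamma_n(U))=1$ for every unirational unipotent $K$-group $U$, then $\sdim_p(K)\le n$.
\end{thm}

\begin{proof}
The hypothesis also holds over $k=K^p$, which is isomorphic to $K$. Let $L/K$ be finite, and fix a $p$-basis of $L$. Let $E$ run through the subfields generated over $L^p$ by finite subsets of this basis. The algebras $\Omega_E^\bullet\coloneqq\Omega^\bullet_{E/L^p}$ are finite-dimensional over $k$, and $\Omega_L^\bullet$ is their filtered union. We view them as vector groups over $k$.

Consider the $k$-group of upper unitriangular matrices $(\omega_{ij})_{0\le i,j\le n}$ with $\omega_{ij}\in\Omega_E^{j-i}$. Let $U_E$ be the subgroup generated by the elementary matrices $e_{i-1,i}(\dlog y)$, with $y\in\R_{E/k}(\GG_m)$. It is unirational, unipotent and of class at most $n$. So $V_E=\gamma_n(U_E)$ is generated by the $n$-fold commutators of these generators. In other words, it is the subgroup of $\Omega^n_E$ generated by the forms $\dlog y_1\wedge\dots\wedge\dlog y_n$.

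The operator $\wp$ defines a homomorphism of $k$-groups $\Omega_E^n\to\Omega_E^n/d\Omega_E^{n-1}$, which kills $V_E$. Since $L\otimes_kk_s=L\otimes_KK_s$ is a product of copies of $L_s$, we get $V_E(k_s)\subset\nu_n(L\otimes_KK_s)$. By \S\ref{dimension}, the latter group is generated by logarithmic forms, so it is the union of the $V_E(k_s)$. Shapiro's lemma now gives
\[H_p^{n+1}(L)=\varinjlim H^1(k,V_E)=0.\qedhere\]
\end{proof}

\section{The case of dimension one}\label{sec:one}

\begin{prop}\label{dimone}
If $\sdim(K)\le1$ and $G$ is unirational, then $H^1(K,G)=1$.
\end{prop}

\begin{proof}
Tori over $K$ have trivial $H^1$ and $H^2$ \cite[Prop.~4.6.2]{Gil}. So $H^2$ vanishes for all connected commutative groups. Let $T$ be a maximal torus of $G$, and put $C=Z_G(T)$ and $N=N_G(T)$. Theorem \ref{vanishing}, applied to $C/T$, shows that $C$ and all its forms have trivial $H^1$ (this is also \cite[Cor.~3.5]{LZ}). The map $H^1(K,N)\to H^1(K,G)$ is onto, since every twist of $G$ has a maximal $K$-torus and these are conjugate over $K_s$.

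Suppose first that $G$ is pseudo-reductive, so that $C$ is commutative. Put $W=N/C$, and let $\Delta$ be a basis of the root system of $\overline G$. The elements $w_\sigma\in W(K_s)$ with $w_\sigma\sigma(\Delta)=\Delta$ form a cocycle. It lifts to $N$, because $H^2(K,{}_wC)=0$. After twisting by a lift, we may assume that $\Gamma$ preserves $\Delta$.

For $a\in\Delta$, the root group $U_a$ is a vector group defined over the field of definition of $a$. So we can choose lines $E_a\subset U_a$ that are permuted by $\Gamma$. By \cite[Thm.~3.4.6]{CGP}, a unique Levi subgroup of $G_{K_s}$ contains $T$ and the $E_a$. It descends to a reductive $K$-subgroup $H$, and $N_H(T)/T=W$.

The map $H^1(K,N)\to H^1(K,W)$ is injective, since forms of $C$ have trivial $H^1$. The map $H^1(K,N_H(T))\to H^1(K,W)$ is onto, since forms of $T$ have trivial $H^2$. Hence $H^1(K,N_H(T))\to H^1(K,N)$ is onto, and so is $H^1(K,H)\to H^1(K,G)$. Finally, $H^1(K,H)=1$ by \cite[\S8.6]{BS}.

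In general, the first case shows that every class of $H^1(K,G)$ comes from the solvable group $S=R_{u,K}(G)T$. It therefore comes from $N_S(T)=Z_S(T)$, which lies in $C$. So it is trivial.
\end{proof}

\section{From perfect groups to their elementary subgroups}\label{sec:elem}

In this section and the next, $\sdim(K)\le2$ and $P$ is a connected perfect $K$-group with $\overline P$ simply connected. It is generated by tori \cite[Prop.~A.2.11]{CGP}, hence unirational. \emph{We assume that $P$ has no nontrivial normal unipotent $2$-unirational subgroup.}

\subsection{Quadratic forms in characteristic 2}\label{quadratic}
Let $p=2$ and let $F/K$ be finite. Let $(M,q)$ be a nonzero quadratic space over $F_s$ whose polar form $B$ is nondegenerate. We write $\mathrm O(M)$, $\mathrm{SO}(M)$ and $\Spin(M)$ for the groups of $F_s$-points. The Dickson invariant and the spinor norm define a surjection
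\[\theta\colon\mathrm O(M)\to\mathbb Z/2\times F_s^\times/F_s^{\times2}\]
with kernel $\Spin(M)$. It sends the reflection $\tau_x$ to $(1,q(x))$. If $q(e)=B(e,x)=0$, then $\Spin(M)$ contains the Eichler transformation
\[E_{e,x}(y)=y+B(y,e)x+B(y,x)e+q(x)B(y,e)e.\]

A subspace $N$ is \emph{quasilinear} if $B$ vanishes on it. An abstract quasilinear space $N$ embeds in $\widehat N=N\oplus N^*$, with $q(x,\lambda)=q(x)+\lambda(x)$.

A \emph{twisted action} on $M$ is a group $\widetilde\Gamma$ of semilinear similitudes that is an extension of $\mathrm{Gal}(F_s/F)$ by the scalars, and that comes from an ordinary descent datum over an open subgroup. It defines $F$-forms of the three groups above. By \S\ref{known}, $H^1(\Spin(M))=1$ if $\dim M\ge4$.

We need versions of the theorems of Cartan--Dieudonn\'e and Witt. The proof of the second uses Wall's parametrization of isometries.

\begin{lem}\label{witt}
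Let $N\subset M$ be quasilinear, with $q(N)\neq0$.
\begin{enumerate}
\item[(a)] If $N$ is anisotropic, an isometry $k$ that fixes $N^\perp$ pointwise is a product of at most $\dim N$ reflections $\tau_x$ with $x\in N$.
\item[(b)] Suppose that $N$ is stable under a twisted action $\widetilde\Gamma$, and let $g\in\mathrm O(M)$ be such that $g|_N$ commutes with $\widetilde\Gamma$. Then $g|_N$ extends to a Galois-invariant $g_0\in\mathrm O(M)$ with Dickson invariant $\dim N\bmod2$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $x=ky-y\neq0$, then $x\in N$, and $\tau_xk$ fixes $y$ as well as every vector fixed by $k$. Conclude by induction.

(b) Consider the open condition on $\gamma\in\mathrm O(M)$ that $B$ pairs $\gamma N$ and $gN$ perfectly. It can be satisfied: complete a basis of $gN$ to a symplectic basis, and work in each of the resulting planes. Since a reflection fixes $N$, it can be satisfied in $\mathrm{SO}(M)$. By density, we may take $\gamma\in\mathrm{SO}(M)$ Galois-invariant.

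Put $\delta=(\gamma-g)|_N$, so that $q(\delta y)=B(\gamma y,\delta y)$. For $z\in M$, let $y_z\in N$ be the unique vector with $B(\gamma y_z,\delta y)=B(z,\delta y)$ for all $y\in N$. Then $k(z)=z-\delta y_z$ defines an invariant isometry with $k\gamma|_N=g|_N$, and $k-1$ has rank $\dim N$. Take $g_0=k\gamma$.
\end{proof}

\subsection{The unipotent center}
Let $\pi\colon P(K_s)\to\overline P(\Kbar)$ be the projection, and let $Z$ be the Zariski closure of its kernel. This is a normal unipotent $K$-subgroup, and $Z^0$ is wound by Lemma \ref{commutators}. So $Z^0$ commutes with every torus \cite[Prop.~B.4.4]{CGP} and is central. For $z\in Z(K_s)$, the map $g\mapsto[g,z]$ is then a homomorphism $P_{K_s}\to Z^0_{K_s}$, which is trivial because $P$ is perfect. Thus $Z$ is central, and our assumption implies that \emph{every $2$-fold map to $Z$ is trivial}.

Fix a maximal $K$-torus $T$ with centralizer $C$. Since $\cD(C)$ is $2$-unirational and lies in $Z$, the group $C$ is commutative.

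\subsection{Root groups}\label{roots}
We use the root datum of $P(K_s)$; see \cite[C.2.21--C.2.30]{CGP} and \cite[\S6.1]{BT}. The group $P_{K_s}$ contains a split semisimple subgroup, with maximal torus $T$, that projects isomorphically onto $\overline P$ over $\Kbar$. Fix a Chevalley system $(x_a)_{a\in\Phi}$ for it, and a basis $\Delta$ of $\Phi$.

Let $U_a$ be the root group of $P_{K_s}$ attached to the ray through $a$. The map $\pi$ identifies $U_a(K_s)$ with $x_a(V_a)$, for an additive group $V_a\supset K_s$ that depends only on the Weyl orbit of $a$. This group generates a finite extension $F_a$ of $K_s$. For $v\in V_a\setminus\{0\}$, let $u_a(v)\in U_a(K_s)$ be the lift of $x_a(v)$. Let $m_a(v)$ be the unique element of $U_{-a}(K_s)u_a(v)U_{-a}(K_s)$ that normalizes $T$, and put $h_a(v)=m_a(v)m_a(1)^{-1}$. Then $\pi(h_a(v))=a^\vee(v)$, so
\begin{equation}\label{rel}
v^{\langle b,a^\vee\rangle}V_b=V_b\qquad(a,b\in\Phi,\ v\in V_a\setminus\{0\}).
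\end{equation}
Take $b=a$. We find that $V_a$ is an $F_a^2$-vector space if $p=2$. If $p\ne2$, then $V_a=F_a$, because $2v=(1+v)^2-1-v^2$.

Let $\cE\subset P(K_s)$ be generated by the $U_a(K_s)$, and put $\cT=\cE\cap C(K_s)$. The group $\cE$ is normal and $\Gamma$-stable, and $P(K_s)=\cE\,C(K_s)$. As $P$ is perfect, $\cE$ is dense in $P$, and the open cell shows that $\cT$ is dense in $C$. Moreover, $T(K_s)\subset\cT$.

By the Bruhat decomposition, $\cT$ is generated by the groups $\cT_a=\langle h_a(v):v\in V_a\setminus\{0\}\rangle$. The simple roots suffice, because the commutator of $m_a(v)$ with an element of $C(K_s)$ lies in $\cT_a$.

\begin{lem}\label{mult}
Let $v,v'\in V_a\setminus\{0\}$. Put $E=F_a$ if $p\ne2$, and $E=F_a^2(v'/v)$ if $p=2$. Then $x\mapsto h_a(vx)h_a(v)^{-1}$ is a homomorphism on $E^\times$. Its image is $\beta(J(K_s))$ for a homomorphism $\beta\colon J\to C_{K_s}$, with $J$ connected and commutative.
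\end{lem}

\begin{proof}
Put $e=2$ if $p=2$, and $e=1$ otherwise. Let $E'=E^{1/e}$ and $J=\R_{E'/K_s}(\GG_m)$. For $w\in V_a$, the map $s\mapsto u_a(s^ew)$ comes from a morphism $\mathbb A^1\to U_a$. For $e=2$ this morphism extends conjugation by $a^\vee(s)$. For $e=1$ it is scalar multiplication in the vector group $U_a$ \cite[Lem.~2.3.8]{CGP}. Using a basis of $E'$, we see that $y\mapsto u_a(vy^e)$ comes from a morphism $J\to U_a$.

No geometric point of the image is trivial in $\overline P$. In the rank one subgroup attached to $a$, the open cell $U_{-a}m_a(1)CU_{-a}$ is stable under the geometric unipotent radical, so it contains this image. Projecting to the middle factor shows that $\beta(y)=h_a(vy^e)h_a(v)^{-1}$ is a morphism on all of $J$. Now $\pi\beta$ is multiplicative, so $\beta(y)\beta(y')\beta(yy')^{-1}$ is a $2$-fold map to $Z$. It is therefore trivial.
\end{proof}

\begin{lem}\label{cartan}
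For every sufficiently small open subgroup $\Gamma_1\subset\Gamma$, we have $H^1(\Gamma_1,\cT)=0$.
\end{lem}

\begin{proof}
Shrink $\Gamma$ so that the Chevalley system is defined over $K$. The simple coroots form a basis of the cocharacter lattice, so the kernel of $\prod_{a\in\Delta}\cT_a\to\cT$ lies in a product of copies of $Z(K_s)$. By \S\ref{cdp}, it suffices to show that $H^1(\cT_a)=0$. If $p\ne2$, then $\cT_a\cong F_a^\times$ by Lemma \ref{mult}, and Hilbert's Theorem 90 applies.

Let $p=2$, and write $F_s=F_a$ and $h=h_a$. Put $\mathcal M=\cT_a/h(F_s^{\times2})$. Equip the $F_s$-space $\sqrt{V_a}$ with the anisotropic quasilinear form $q(x)=x^2$, and let $[x]\in\mathcal M$ be the class of $h(q(x))$. By Lemma \ref{mult}, $2[x]=0$ and $[x]$ depends only on the line through $x$.

Let $N\subset\sqrt{V_a}$ be a $\Gamma$-stable subspace containing $1$, of finite dimension at least $2$. By Lemma \ref{witt}(a), the pointwise stabilizer $\mathcal R$ of $N$ in $\mathrm O(\widehat N)$ is generated by the commuting reflections $\tau_x$, $x\in N$.

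\emph{We claim that $\tau_x\mapsto[x]$ extends to a homomorphism $\mathcal R\to\mathcal M$.} The argument is Witt's chain equivalence. If $x_1,x_2,x_3$ are nonzero vectors of a plane, then Lemma \ref{witt}(a) and the Dickson invariant give $\tau_{x_1}\tau_{x_2}\tau_{x_3}=\tau_{x_4}$ with $x_4$ in that plane. The spinor norm shows that $\prod q(x_i)$ is a square, so $\sum[x_i]=0$ by Lemma \ref{mult}.

Now suppose that $\prod_i\tau_{x_i}=1$. Let $\lambda$ be a linear form on $N$ that does not kill all the $x_i$. If two of the $x_i$ lie outside $\ker\lambda$, we can delete both (if they are proportional) or replace them by two vectors of their plane, one of them in $\ker\lambda$. This changes neither $\prod\tau_{x_i}$ nor $\sum[x_i]$. Eventually at most one $x_i$ lies outside $\ker\lambda$. But $\prod\tau_{x_i}=1$ implies $\sum\lambda(x_i)^2/q(x_i)=0$, so none does. Induction on the dimension of the span gives $\sum[x_i]=0$, which proves the claim.

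Let $\xi\in H^1(\cT_a)$. Since $[1]=0$, the group $\mathcal M$ is the union of the images of the groups $\mathcal R\cap\mathrm{SO}(\widehat N)$. So for large $N$, the image of $\xi$ in $H^1(\mathcal M)$ comes from a cocycle $u$ with values in $\mathcal R\cap\mathrm{SO}(\widehat N)$. The spinor norm of $u$ is the image of $\xi$ under $\cT_a\to F_s^\times\to F_s^\times/F_s^{\times2}$, which is trivial by Theorem 90. Thus $u$ comes from $H^1(\Spin(\widehat N))=1$, and we can write $u_\sigma=g^{-1}\sigma(g)$.

As $u$ fixes $N$, the map $g|_N$ is equivariant. By Lemma \ref{witt}(b), we may replace $g$ by $g_0^{-1}g\in\mathcal R$. So $\xi$ dies in $H^1(\mathcal M)$, and it comes from $H^1(h(F_s^{\times2}))=0$.
\end{proof}

\begin{prop}\label{reduction}
If $H^1(\pi(\cE))=1$, then $H^1(K,P)=1$.
\end{prop}

\begin{proof}
We have $P(K_s)/\cE=C(K_s)/\cT$. As $\cT$ is dense in $C$, finitely many of the homomorphisms $\beta$ of Lemma \ref{mult} generate $C_{K_s}$. Lemma \ref{dense}, applied to $C/T$, gives $H^1(C(K_s)/\cT)=0$. So $H^1(\cE)\to H^1(K,P)$ is onto.

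By hypothesis, every class of $H^1(\cE)$ comes from the $p$-primary module $\cE\cap\ker\pi\subset\cT$. A class with values in this module is a corestriction from $\Gamma_1$. So it dies in $H^1(\cT)$, by Lemma \ref{cartan}.
\end{proof}

\section{The mixed groups}\label{sec:mixed}

We now prove that $H^1(\pi(\cE))=1$, under the assumption of Theorem \ref{C} on the types occurring in $\overline P$. From now on we write $\cE$ for $\pi(\cE)$, the subgroup of $\overline P(\Kbar)$ generated by the $x_a(V_a)$. It is the product of its parts in the simple factors. By Shapiro's lemma, we may assume that $\Phi$ is irreducible.

\subsection{Three cases}\label{cases}
The action of $\Gamma$ has the form
\begin{equation}\label{action}
\sigma(x_a(v))=x_{\sigma a}(c_{\sigma,a}\,\sigma(v)),\qquad c_{\sigma,a}\in V_{\sigma a},
\end{equation}
with $\sigma a=a$ and $c_{\sigma,a}=1$ on an open subgroup. The field $F_a$ is generated by ratios of elements of $V_a$, so it is $\Gamma$-stable.

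By \eqref{rel}, $V_a$ is a field if some root $a'$ of the same length has $\langle a',a^\vee\rangle=-1$. If $a$ is short and $b$ is long, with ratio $d$ of squared lengths, then $V_bV_a\subset V_a$ and $V_a^dV_b\subset V_b$. All the fields involved are purely inseparable over $K_s$. So one of the following holds.
\begin{enumerate}
\item[(a)] All the $V_a$ are equal to one field $F_s$.
\item[(b)] $(\Phi,p)$ is $(G_2,3)$ or $(F_4,2)$. The long and short roots carry fields $F_s$ and $F'_s$ respectively, with $F_s'^{\,p}\subset F_s\subset F'_s$.
\item[(c)] $p=2$, and $\Phi$ is $B_r$ or $C_r$ with $r\ge1$.
\end{enumerate}
Here $F$ and $F'$ denote the fixed fields of $\Gamma$, which are finite over $K$.

In case (a), the formula \eqref{action} is a descent datum. So $\cE=H(F_s)$ for a simply connected $F$-group $H$ of type $\Phi$, and $H^1(\cE)=1$ by \S\ref{known} or by assumption.

In the other cases we use that such groups have a Bruhat decomposition. Each element is uniquely $unu'$ in the usual normal form, where the coordinates of $u$ and $u'$ lie in the $V_a$ and $n$ lies in the group generated by the $m_a(v)$.

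\begin{prop}\label{exceptional}
In case (b), $H^1(\cE)=1$.
\end{prop}

\begin{proof}
Let $G$ be the split group of type $\Phi$, with maximal torus $T$. The action of $\sigma$ differs from the standard one by an element of $N_G(T)(\mathbb F_p)$ and an element $t=\prod_{a\in\Delta}a^\vee(t_a)$ with $a(t)\in V_a$ for all $a\in\Delta$. The Cartan matrix is unimodular, so $t_a\in F'_s$. It is block triangular modulo $p$, so $t_a\in F_s$ for long $a$. Thus $t\in\cE$, and after twisting we may assume that the action is standard.

Then $\cE$ is the group of $F_s$-points of the basic exotic group $G(F,F')\subset\R_{F'/F}(G)$ of \cite[\S7.2]{CGP}. Its root groups, and the factors of its Cartan subgroup indexed by $\Delta$, are $\GG_a$ and $\GG_m$ for long roots. For short roots they are $\R_{F'/F}(\GG_a)$ and $\R_{F'/F}(\GG_m)$. Put $P_1=G(F,F')$.

\emph{Step 1: a factorization.} Let $P_1,P_2\subset P_0\subset\R_{F'/F}(G)$ be connected, with $\mathrm{Lie}\,P_0=\mathrm{Lie}\,P_1+\mathrm{Lie}\,P_2$. Suppose that $P_2$ has a Levi subgroup inside $G\subset P_1$. Geometrically, $P_0/P_1$ is homogeneous under a unipotent group, hence affine. The $P_2$-orbit of the base point is open. It is also an orbit of the unipotent radical of $P_2$, so it is closed. Hence $P_2\to P_0/P_1$ is smooth and surjective, and $P_0(F_s)=P_2(F_s)P_1(F_s)$. Consequently, a class of $H^1(F,P_1)$ that is trivial in $P_0$ comes from $P_1(F_s)\cap P_2(F_s)$.

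\emph{Step 2: reduction to degree $p$.} Argue by induction on $[F':F]$, the case $F'=F$ being (a). Choose $F\subset F_1\subset F'$ with $[F_1:F]=p$. Apply Step 1 to $P_0=\R_{F_1/F}(G(F_1,F'))$, which has trivial $H^1$ by induction, and to $P_2=\R_{F_1/F}(G)$. By the Bruhat decomposition, the intersection is $G(F,F_1)(F_s)$. So we may assume that $F'=F(x)$ has degree $p$.

\emph{Step 3: the long roots.} Let $G_>\subset G$ be generated by the long root groups; it is $\mathrm{SL}_3$ or $\Spin_8$. Apply Step 1 to $P_0=\R_{F'/F}(G)$ and $P_2=\R_{F'/F}(G_>)$. Every class comes from
\[\cH=\cE\cap G_>(F'_s)=G_>(F_s)\cdot(\cE\cap T(F'_s)).\]
Let $Y$ be the coroot lattice, and let $Y'\supset pY$ be spanned by the coroots of the short roots. Then $G_>(F_s)$ is normal in $\cH$, with quotient
\[\mathcal Q=(Y'/pY)\otimes(F_s'^{\times}/F_s^\times).\]
The group $\cH$ acts on $G_>$ through $G_>^{\mathrm{ad}}(F_s)$. So $H^1(\cH)\to H^1(\mathcal Q)$ is injective, by \S\ref{known} and twisting. We have $H^1(F_s'^\times/F_s^\times)=\mathrm{Br}(F'/F)$, which consists of the cyclic classes $(\chi,x^p)$ by a theorem of Albert \cite[Ch.~VII]{Alb}. So every element of $H^1(\mathcal Q)$ is $\chi\otimes x$ for a homomorphism $\chi\colon\Gamma\to Y'/pY$. It remains to lift $\chi\otimes x$ to a class of $H^1(\cH)$ that is trivial in $\cE$.

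\emph{Step 4: the short roots.} Identify $Y$ with the ring of Eisenstein integers if $p=3$, and of Hurwitz quaternions if $p=2$. Then $Y'$ is the maximal ideal above $p$, and $Y'^2=pY$. Let $S$ be the Sylow $p$-subgroup of $Y^\times$, acting by left multiplication. It acts trivially on $Y'/pY$, so it lies in the Weyl group of $G_>$. The map $s\mapsto1-s$ is a surjective homomorphism $S\to Y'/pY$.

As $T(\mathbb F_p)$ has order prime to $p$, we may view $S$ as a subgroup of $N_{G_>}(T)(\mathbb F_p)$. By \S\ref{cdp}, $\chi$ lifts to a homomorphism $\sigma\mapsto s_\sigma\in S$. Then
\[z_\sigma=\bigl((1-s_\sigma)\otimes x\bigr)\,s_\sigma\]
is a cocycle in $\cH$ that lifts $\chi\otimes x$.

In these characteristics the short root groups generate a subgroup of type $A_2$ or $D_4$ \cite[Prop.~7.1.7]{CGP}. Let $G_<$ be its simply connected cover. The group $G_<(F'_s)$ maps into $\cE$, and its maximal torus is $Y'\otimes F_s'^\times$. Thus $(1-s_\sigma)\otimes x$ is a cocycle in the $F'$-group ${}_sG_<$. This group is not trialitarian, because $S$ is a $2$-group in type $D_4$. By \S\ref{known}, $z$ is cohomologous to $s$ in $\cE$, and $s$ is trivial in $G_>(F_s)$.
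\end{proof}

\subsection{The classical types}\label{classical}
In case (c) we may assume that $\Phi=C_r$. Indeed, the special isogeny $\Spin_{2r+1}\to\mathrm{Sp}_{2r}$ is bijective on $\Kbar$-points. It squares the parameters of the short roots and preserves the shape of \eqref{rel} and \eqref{action}.

So $\cE=\cE(V,V')\subset\mathrm{Sp}_{2r}(F_s)$, where the long roots carry $V$ and the short roots carry $V'$. Both are $F_s^2$-subspaces of $F_s$ containing $1$. For $r=1$ there is no $V'$, and we write $\cE(V)$. For $r\ge2$ the space $V'$ generates $F_s$ as a field and $VV'\subset V'$. For $r\ge3$ we have $V'=F_s$. We treat all groups of this shape with an action \eqref{action}.

Let $M=F_s^{2r}$, with basis $(e_{\pm i})$ and form $q=\sum y_iy_{-i}$. The short root elements preserve $q$. The long root elements are the transvections $y\mapsto y+vB(y,e_i)e_i$, and the corresponding $m_b(v)$ are reflections with $\theta(m_b(v))=(1,v)$. The action of $\Gamma$ is induced by monomial semilinear similitudes of $B$, hence of $q$. So it gives a twisted action $\widetilde\Gamma$ on $M$, and on the line in which $q$ takes its values.

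Let $\mathcal A$ be the space of $V$-valued quasilinear forms on $M$. \emph{The $\cE$-orbit of $q$ is $q+\mathcal A$.} This set is clearly stable, and for transitivity it suffices to consider a binary form $vy^2+yy'+wy'^2$ with $v,w\in V$. Choose $t\in F_s$ with $t=w+vt^2$, so that $t\in V$. The substitution $y\mapsto y+ty'$ removes $w$, and then $y'\mapsto y'+vy$ removes $v$. It follows that $\Gamma$ acts semilinearly on the $F_s^2$-space $\mathcal A$, which is thus spanned by invariant forms.

\begin{prop}\label{symplectic}
If $r=1$ or $V'=F_s$, then $H^1(\cE)=1$.
\end{prop}

\begin{proof}
Here $\Spin(M)\subset\cE$. For $r=1$ this is because $\Spin(M)$ consists of the elements $m_b(s^2)m_b(1)^{-1}$.

Let $z$ be a cocycle. Its values involve finitely many elements of $V$. So, after shrinking $V$, we may assume that $V=q(N)$, where $N=(M,q_1)\perp\dots\perp(M,q_m)$ for nonzero invariant forms $q_i\in\mathcal A$. The twisted action extends to $\widehat M=M\perp\widehat N$, where linear forms on $N$ take values in the same line as $q$. Let $\mathcal G$ be the pointwise stabilizer of $N$ in $\Spin(\widehat M)$. Its action on $N^\perp/N=M$ gives a homomorphism $\varrho\colon\mathcal G\to\mathrm{Sp}(M)$ with unipotent kernel.

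\emph{We claim that $\varrho(\mathcal G)=\cE$.} The image contains $\Spin(M)$. It also contains the long root elements, which are induced by the $E_{e_i,x}$ with $x\in N$. Conversely, let $g\in\mathcal G$. Then $q\circ\varrho(g)\in q+\mathcal A$. After multiplying $g$ by a lift of an element of $\cE$, we may assume that $g_1=\varrho(g)$ lies in $\mathrm O(M)$.

The isometry $k=g_1^{-1}g$ is trivial on $N$ and on $N^\perp/N$. As it preserves $q$, the map $k-1$ sends $N^\perp$ into $N_0=\{x\in N:q(x)=0\}$. By Lemma \ref{witt}(a), the isometry $\bar k$ induced on $N_0^\perp/N_0$ is a product of reflections along vectors of $N/N_0$. Moreover $\theta(k)=\theta(\bar k)$, because the isometries trivial on $N_0$ and $N_0^\perp/N_0$ are products of Eichler transformations. So $\theta(g_1)=\theta(k)$ is a product of elements $(1,v)$ with $v\in V$. Hence $g_1$ lies in the group generated by $\Spin(M)$ and the $m_b(v)$, and the claim follows.

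By \S\ref{cdp}, $z$ lifts to a cocycle $\tilde z$ in $\mathcal G$. By \S\ref{quadratic}, $\tilde z_\sigma=g^{-1}\sigma(g)$ with $g\in\Spin(\widehat M)$, and $g|_N$ is equivariant. Since $\dim N$ is even, Lemma \ref{witt}(b) gives an invariant $g_0\in\mathrm{SO}(\widehat M)$ that agrees with $g$ on $N$. Choose $t\in\mathrm{SO}(M)$ with $\theta(t)=\theta(g_0)$. Then $g'=tg_0^{-1}g$ lies in $\mathcal G$, and
\[g'\tilde z_\sigma\sigma(g')^{-1}=t\sigma(t)^{-1}\in\Spin(M).\]
For $r\ge2$ we conclude because $H^1(\Spin(M))=1$.

For $r=1$, the space $q_1(M)$ has dimension $1$ or $2$ over $F_s^2$. So it equals $vE$ for a field $E$ between $F_s^2$ and $F_s$. The $\Gamma$-stable subgroup $\cE(vE)$ contains $\Spin(M)$ and is conjugate to $\mathrm{SL}_2(E)$ by a diagonal matrix. It has trivial $H^1$ by case (a), applied over the finite extension $E^\Gamma$ of $F^2\cong F$.
\end{proof}

\begin{prop}\label{ranktwo}
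If $r=2$, then $H^1(\cE)=1$.
\end{prop}

\begin{proof}
Let $\cH\subset\cE$ be generated by the short root groups. It is a product of two copies of the rank one group $\cE(V')$. So $H^1(\cH)=1$, by Proposition \ref{symplectic} and Shapiro's lemma. Comparing the Bruhat decompositions in $\mathrm{SO}(M)$ and in $\mathrm{Sp}(M)$, we see that $\cE\cap\mathrm O(M)$ is generated by $\cH$ and the reflections $m_b(v)$.

The same holds for $\cE_1=\cE(V,F_s)$, with $\Spin(M)$ in place of $\cH$. Both $\cE$ and $\cE_1$ are transitive on $q+\mathcal A$, so $\cE_1=\Spin(M)\,\cE$. Since $H^1(\cE_1)=1$ by Proposition \ref{symplectic}, every class of $H^1(\cE)$ comes from
\[\cE\cap\Spin(M)=\cH\cdot b^\vee(F_s^{\times2}),\]
where $b$ is a long root. Let $V'^*\subset F_s^\times$ be generated by $V'\setminus\{0\}$. Then $b^\vee(s^2)\in\cH$ if and only if $s\in V'^*$. So the quotient of $\cE\cap\Spin(M)$ by $\cH$ is $F_s^\times/V'^*$, and it remains to show that this module has trivial $H^1$.

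Shrinking $\Gamma$, we may assume that the action is standard. Then $V'\cap F$ generates $F$ over $F^2$, so the forms $\dlog v$ with $v\in V'\cap F^\times$ span $\Omega^1_F$. Hence $H^1(F_s^\times/F_s^{\times2})=H^2_2(F)$ is generated by the classes $\chi\cup v$, which come from $V'^*/F_s^{\times2}$. We conclude by \S\ref{cdp}.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Proof of Theorem \ref{A}}\label{proofA}
For $n=1$ this is Proposition \ref{dimone}. Let $n\ge2$. Cartan subgroups of pseudo-reductive groups are commutative \cite[Prop.~1.2.4]{CGP}. So $\gamma_n(C)\subset R_{u,K}(G)$, and $G^{[n]}$ is unipotent. By Lemma \ref{commutators}, $\gamma_n(C)$ is $n$-unirational. Hence so is $G^{[n]}$, which is generated by its $G(K_s)$-conjugates.

By Theorem \ref{vanishing}, $G^{[n]}$ and all its twists have trivial $H^1$. This gives the vanishing and the injectivity. Surjectivity follows from \S\ref{cdp}. Note that for $n\ge2$ we have used only $\sdim_p(K)\le n$. \qed

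\subsection{Proof of Theorem \ref{C}}\label{proofC}
Let $P$ be the last term of the derived series of $G$. The group $\cD(G)/P=\cD(G/P)$ is unipotent and $2$-unirational, so it has trivial $H^1$ by Theorem \ref{vanishing}. It therefore suffices to show that $H^1(K,P)=1$.

In $G_{\Kbar}/R_u(P_{\Kbar})$, the normal semisimple subgroup $\overline P$ commutes with the unipotent radical. Their intersection is a central unipotent subgroup scheme of $\overline P$, hence trivial. So $\overline P=\cD(\overline G)$ is simply connected.

By Theorem \ref{vanishing} and induction on $\dim P$, we may assume that $P$ has no nontrivial normal unipotent $2$-unirational subgroup. Proposition \ref{reduction} then applies, by \S\ref{cases} and Propositions \ref{exceptional}, \ref{symplectic} and \ref{ranktwo}. Thus $H^1(K,\cD(G))=1$. The twists of $G$ satisfy the same hypotheses, which gives the injectivity of $H^1(K,G)\to H^1(K,G^{\mathrm{ab}})$. \qed

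\end{document}
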